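\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{{\bf Theorem}}[section]
\newtheorem{lemma}[thm]{{\bf Lemma}}
\newtheorem{fact}[thm]{{\bf Fact}}
\newtheorem{claim}[thm]{{\bf Claim}}

\theoremstyle{definition}
\newtheorem{define}[thm]{{\bf Definition}}
\newtheorem{question}[thm]{{\bf Question}}

\newcommand{\size}[1]{\left\vert {#1} \right\vert}
\newcommand{\seq}[1]{\langle {#1} \rangle}
\newcommand{\p}{\mathcal{P}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\dom}{\mathrm{dom}}
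\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Suslin trees and new extendible cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Relative to one extendible cardinal, it is consistent that there is no
supercompact cardinal and yet forcing with a $\ka$-Suslin tree makes $\ka$
extendible. The mantle of this model has no extendible cardinal.
Only the least extendible cardinal can be created by set forcing.
\end{abstract}
\maketitle

\section{Introduction}

A cardinal $\ka$ is \emph{extendible} if each $V_\alpha$ with $\alpha>\ka$
has an elementary embedding $j$ into some $V_\beta$ with critical point $\ka$
and $j(\ka)>\alpha$. This paper is about whether forcing can produce such a
cardinal.

\begin{define}
A set-forcing extension $V[G]$ \emph{creates} an extendible cardinal if some
cardinal is extendible in $V[G]$ but not in $V$.
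\end{define}

Many familiar forcings create no large cardinals (Hamkins \cite{Hamkins}).
The classical exception is due to Kunen.

\begin{fact}[Kunen \cite{Kunen}]
Relative to a measurable cardinal, it is consistent that $\ka$ is not weakly
compact but becomes measurable after forcing with a $\ka$-Suslin tree.
\end{fact}

Kunen factors $\Add(\ka,1)$ into adding a tree and then adding a branch.
The method also creates supercompact cardinals
(see Cheng-Friedman-Hamkins \cite{CFH}), but it cannot create extendible ones:

\begin{fact}[Bagaria-Hamkins-Tsaprounis-Usuba \cite{BHTU}]\label{BHTU}
No regular cardinal $\ka$ is extendible after forcing with $\Add(\ka,1)$.
If $\ka$ is extendible, then every nontrivial strategically
${<}\ka$-closed forcing destroys its extendibility.
\end{fact}

A second obstacle comes from set-theoretic geology. A \emph{ground} is an inner
model of $\ZFC$ over which $V$ is set-generic. It is a \emph{$\ka$-ground} if
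the poset can be taken of size $<\ka$. The sets lying in every ground form the
\emph{mantle}, which is a forcing-invariant model of $\ZFC$
(Fuchs-Hamkins-Reitz \cite{FHR}, Usuba \cite{DDG}).

\begin{fact}[Usuba \cite{Usuba}]\label{Usuba}
In the presence of an extendible cardinal, $V$ has a smallest ground.
\end{fact}

Usuba asked whether every ground is a $\ka$-ground when $\ka$ is extendible.
If this were so, extendible cardinals could never be created
(Lemma \ref{down} below). Goldberg gave a negative answer.

\begin{fact}[Goldberg \cite{Goldberg}]\label{Goldberg}
Relative to an extendible cardinal and a proper class of inaccessible
$\Sigma_2$-correct cardinals, it is consistent that an extendible cardinal
$\ka$ remains extendible in a set-forcing extension of which $V$ is not a
$\ka$-ground.
\end{fact}

In this result $\ka$ is already extendible before the forcing. As far as we
know, it has remained open whether set forcing can create an extendible
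cardinal, and whether the existence of an extendible cardinal passes down to
the mantle. We settle both problems.

\begin{thm}\label{main}
If $\ZFC$ is consistent with an extendible cardinal, then it is consistent with
the existence of a cardinal $\ka$ for which the following hold:
\begin{enumerate}
\item $\ka$ is not weakly compact, and there is no supercompact cardinal.
\item Some $\ka$-Suslin tree forces that $\ka$ is extendible.
\item In the mantle, $\ka$ is the least strongly compact cardinal and the only
supercompact cardinal. In particular the mantle has no extendible cardinal.
\end{enumerate}
\end{thm}

By (2), the hypothesis is optimal. A $\ka$-Suslin tree adds no bounded subset of
$\ka$, so we also get the negative answer to Usuba's question from a single
extendible cardinal. Removing the additional large cardinals was left open in
\cite{Goldberg} (we refer to the arXiv version). In \cite{BHTU} it is asked
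whether the second part of Fact \ref{BHTU} holds without any assumption on $\ka$
in the ground model. We do not answer that question, but (2) shows that its
analogue for ${<}\ka$-distributive forcing has a negative answer.

The closest earlier result to (3) is the theorem of Goldberg-Osinski-Poveda
\cite{GOP} that the least extendible cardinal can be the least strongly compact
cardinal of $\mathrm{HOD}$. In Theorem \ref{main} the same discrepancy occurs
between a model and one of its set-forcing grounds.

Fact \ref{Usuba} implies that Kunen's phenomenon goes no higher:

\begin{thm}\label{limit}
\
\begin{enumerate}
\item If $\ka$ is extendible in a set-forcing extension $V[G]$ but not in $V$,
then $\ka$ is the least extendible cardinal of $V[G]$.
\item After forcing with a $\ka$-Suslin tree, $\ka$ is not almost huge.
\end{enumerate}
\end{thm}

For Theorem \ref{main} we use a class iteration in which part of the generic
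object at a stage $\alpha$ is hidden from the later stages for as long as
$\alpha$ appears to be supercompact. Whatever is added at or above $\ka$ is
eventually revealed, and this gives master conditions for extendibility
embeddings. At unboundedly many stages below $\ka$ something stays hidden
forever. The hidden part has many automorphisms, and a submodel fixed by them
contains the Suslin tree.

Several ingredients are known. Iterations with restricted memory appear in
Shelah \cite{Shelah}. Coding into the continuum function to control the grounds
is from Reitz \cite{Reitz}. Generic coding and the density argument for master
conditions are as in Brooke-Taylor \cite{BT1,BT2}. Adding a non-reflecting
stationary set and then destroying it is a standard variant of Kunen's
factorization. That subalgebras of a product forcing can behave unlike the
product is familiar from Koppelberg-Shelah \cite{KS}.

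\section{Some facts}

We say that $\alpha$ is \emph{${<}\la$-supercompact} if it is
$\gamma$-supercompact whenever $\alpha\le\gamma<\la$.
For regular $\ka$, a \emph{$\ka$-Suslin tree} is a tree of height $\ka$ with no
chain or antichain of size $\ka$, in which each node has extensions on all
higher levels. Such a tree is ${<}\ka$-distributive as a forcing notion.
For an inner model $W$ we write $W_\alpha$ for $W\cap V_\alpha$.

\begin{fact}[see Kanamori \cite{Kanamori}]\label{LC}
\
\begin{enumerate}
\item An extendible cardinal is a supercompact limit of supercompact cardinals,
and there is a proper class of inaccessible cardinals above it.
\item If $\alpha<\la$, $\alpha$ is ${<}\la$-supercompact and $\la$ is
supercompact, then $\alpha$ is supercompact.
\item If $\ka$ is extendible and $\la>\ka$ is supercompact, then $\ka$ is
extendible in $V_\la$.
\item If $\ka$ is almost huge, then $V_\ka$ has an extendible cardinal and
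$V_\ka\prec V_\la$ for some inaccessible $\la>\ka$.
\item If $\delta$ is strongly compact and $\la\ge\delta$ is regular, then $\la$
carries a countably complete uniform ultrafilter, and every stationary subset
of $\la$ consisting of ordinals of cofinality $\om$ reflects.
\end{enumerate}
\end{fact}

\begin{fact}[Laver \cite{Laver}, Woodin; see also \cite{FHR}]\label{definable}
There is one formula which defines $W$ in $W[G]$ from the parameter
$W_{\delta+1}$, whenever $W$ is a model of $\ZFC$, $G$ is $(W,\bbP)$-generic,
and $\delta=(\size{\bbP}^+)^W$. Quantification over grounds is first-order.
\end{fact}

\begin{fact}[see Chapter 15 of Jech \cite{Jech}]\label{intermediate}
Let $H$ be $(M,\bbB)$-generic, where $\bbB$ is a complete Boolean algebra of $M$.
\begin{enumerate}
\item Every model $W$ of $\ZFC$ with $M\subseteq W\subseteq M[H]$ is a generic
extension of $M$, and $M[H]$ is an extension of $W$ by a quotient of $\bbB$.
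\item If $\dot x$ names a subset of a set in $M$ and $x=\dot x^H$, then the least
model $M[x]$ of $\ZFC$ containing $M$ and $x$ is $M[H\cap\bbB_{\dot x}]$.
Here $\bbB_{\dot x}$ is the complete subalgebra generated by the Boolean values
of the statements $\check z\in\dot x$, and $H\cap\bbB_{\dot x}$ depends only
on $x$.
\end{enumerate}
\end{fact}

\begin{fact}[Tsaprounis \cite{Tsaprounis}]\label{GCH}
The canonical class forcing for $\GCH$ preserves extendible cardinals.
\end{fact}

The next two lemmas give Theorem \ref{limit}. The first is known. We prove it
with Solovay's stationary set argument, in the way it is applied to grounds in
\cite{Usuba}.

\begin{lemma}\label{down}
An extendible cardinal $\ka$ is extendible in every $\ka$-ground $W$.
\end{lemma}

\begin{proof}
Let $\alpha>\ka$. Choose a regular $\la>\alpha$, a surjection
$f:\la\to W_\alpha$ in $W$, an inaccessible $\theta>\la$, and an elementary
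$j:V_{\theta+1}\to V_{j(\theta)+1}$ with critical point $\ka$ and
$j(\ka)>\theta$. By Fact \ref{definable}, $j(W_\theta)=W_{j(\theta)}$.

In $W$ let $\vec S=\seq{S_\xi\mid\xi<\la}$ be disjoint stationary subsets of $\la$
consisting of ordinals of cofinality $\om$. They are stationary in $V$.
Put $\gamma=\sup j[\la]$. The set $j[\la]$ is $\om$-closed and unbounded in
$\gamma$, so $j(\vec S)_\xi\cap\gamma$ is stationary in $\gamma$ exactly when
$\xi\in j[\la]$. Since $\gamma$ has cofinality $\la>\ka$, stationarity in $\gamma$
is absolute between $W$ and $V$. Hence $j[\la]\in W$. Now
$j(f(\xi))=j(f)(j(\xi))$ shows that the elementary embedding
$j\rest W_\alpha:W_\alpha\to W_{j(\alpha)}$ belongs to $W$.
\end{proof}

\begin{lemma}\label{small}
Let $V=W[G]$, where $G$ is $(W,\bbP)$-generic. Suppose $\ka<\la$ are
inaccessible, $V_\ka\prec V_\la$, and $\bbP\in V_\la$. If $V_\ka$ has a smallest
ground, then $W$ is a $\ka$-ground.
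\end{lemma}

\begin{proof}
Let $N$ be the smallest ground of $V_\ka$, and let $V_\ka$ be an extension of $N$
by the complete Boolean algebra $\bbB$. Take a cardinal $\mu<\ka$ above
$\size{\bbB}^N$. By Fact \ref{intermediate}, $V_\ka$ satisfies that all grounds
are $\mu$-grounds. So does $V_\la$. Since $V_\la=W_\la[G]$, we have
$V_\la=W_\la[H]$ for a $W$-generic filter $H$ on a poset of size $<\mu$.
Then $G\in W[H]$, so $V=W[H]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
(1) Suppose $\delta<\ka$ are both extendible in $V[G]$. Then $\delta$ is
extendible in $V[G]_\ka$, so $V[G]_\ka$ has a smallest ground by
Fact \ref{Usuba}. There are arbitrarily large inaccessible $\la$ with
$V[G]_\ka\prec V[G]_\la$. By Lemmas \ref{small} and \ref{down}, $\ka$ is
extendible in $V$.

(2) Suppose $\ka$ is almost huge in $V[b]$, where $b$ is a generic branch. By
Facts \ref{LC} (4) and \ref{Usuba} and Lemma \ref{small}, $V$ is a $\ka$-ground
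of $V[b]$. Distributivity gives $V[b]=V$, which is impossible.
\end{proof}

\section{The forcing}

Until the last step of Section 4 we assume:
\begin{equation}\tag{$*$}
\text{$\GCH$ holds, $\ka$ is extendible, and no cardinal above $\ka$ is supercompact.}
\end{equation}

\begin{define}
Let $Z$ be the class of inaccessible $\alpha$ such that the
${<}\alpha$-supercompact cardinals below $\alpha$ are bounded in $\alpha$. Let
\begin{align*}
A(\la)&=\{\alpha\in Z\cap\la\mid\alpha\text{ is ${<}\la$-supercompact}\},\\
I&=\{\alpha\in Z\mid\alpha\text{ is supercompact}\}.
\end{align*}
\end{define}

$A(\la)$ will be the set of stages that are partly hidden from stage $\la$.

\begin{lemma}\label{A}
\
\begin{enumerate}
\item $I\cap\la\subseteq A(\la)$, and $A(\la)\cap\beta\subseteq A(\beta)$ for
$\beta\le\la$.
\item $I$ is an unbounded subset of $\ka$. If $\alpha\in I$, then
$A(\alpha)=I\cap\alpha$ and this set is bounded in $\alpha$.
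\item For each $\theta\ge\ka$, we have $A(\la)\cap\theta=I$ for all sufficiently
large $\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear. For (2), $\ka\notin Z$ by Fact \ref{LC} (1), so $I\subseteq\ka$
by $(*)$. If $\gamma<\ka$, the least supercompact cardinal above $\gamma$ is
below $\ka$, and it lies in $Z$ by Fact \ref{LC} (2). The same fact and the
definition of $Z$ give the rest of (2). For (3), take $\la$ so large that no
member of $(Z\cap\theta)\setminus I$ is ${<}\la$-supercompact.
\end{proof}

Next we define the iterands. Let $\alpha$ be inaccessible and let $N$ be an
extension of $V$ by a poset of size $\le\alpha$. Then $N$ has the same cardinals
above $\alpha$ as $V$, and satisfies $\GCH$ from $\size{\alpha}$ on.

\begin{define}
Work in $N$. Let $\bbL_\alpha$ consist of $\Add(\alpha^+,\alpha^{+3})$, an atom
$\mathbf{o}$ incompatible with all its members, and a new greatest element.
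$\bbQ_\alpha$ is the set of all $\seq{u,s,c,a}$ such that:
\begin{enumerate}
\item $u\in\bbL_\alpha$.
\item $s:\sigma\to2$, where $\sigma<\alpha^+$ is $0$ or a successor ordinal.
If $s(\eta)=1$ then $\eta$ has cofinality $\om$. If $\gamma<\sigma$ has
uncountable cofinality then $s$ vanishes on a club in $\gamma$.
\item $c\subseteq\sigma$ is a closed, possibly empty, set on which $s$ vanishes.
\item $a$ is a finite subset of $\alpha$, or the symbol $\star$.
\end{enumerate}
We put $\seq{u',s',c',a'}\le\seq{u,s,c,a}$ if $u'\le u$, $s'\supseteq s$,
$c'$ end-extends $c$, and $a\in\{\star,a'\}$.
Let $\bbQ_\alpha^*$ be the set of conditions with $s=\emptyset$ or
$\max(\dom(s))\in c$.
\end{define}

\begin{lemma}\label{closed}
In $N$, $\bbQ_\alpha^*$ is dense in $\bbQ_\alpha$, and every directed subset of
$\bbQ^*_\alpha$ of size $\le\size\alpha$ has a lower bound in $\bbQ^*_\alpha$.
\end{lemma}

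\begin{proof}
For density, extend $s$ by one point with value $0$ and add that point to $c$.
In a directed set, the first and the last components clearly have lower bounds.
If there is a longest $s$, use it together with its $c$. Otherwise the union of
the functions $s$ has a limit domain $\gamma$, and the union of the sets $c$ is a
club in $\gamma$ on which it vanishes. Assign the value $0$ to $\gamma$ and add
$\gamma$ to this club.
\end{proof}

\begin{define}
By recursion on $\la$ we define a poset $\bbP_\la$ and a suborder $\bbR_\la$.
A condition in $\bbP_\la$ is a function $p$ such that:
\begin{enumerate}
\item $\dom(p)$ is a set of inaccessible cardinals below $\la$, and
$\dom(p)\cap\delta$ is bounded in $\delta$ for each inaccessible $\delta$.
\item For $\alpha\in\dom(p)$, $p(\alpha)$ is a quadruple of $\bbR_\alpha$-names in
$H(\alpha^{+4})$, and every condition of $\bbR_\alpha$ forces it to belong to
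$\bbQ_\alpha$ \emph{as computed in $V^{\bbR_\alpha}$}.
\end{enumerate}
For a set $X$, let $p^X$ be obtained from $p$ by replacing the last two
components of $p(\alpha)$ with the canonical names for $\emptyset$ and $\star$,
for each $\alpha\in X\cap\dom(p)$. Put
\[
\bbP_\la^X=\{p^X\mid p\in\bbP_\la\},\qquad
\bbR_\la=\bbP_\la^{A(\la)},\qquad
\rho_\la(p)=(p\rest\la)^{A(\la)}.
\]
We let $q\le p$ if $\dom(q)\supseteq\dom(p)$ and
$\rho_\alpha(q)\Vdash_{\bbR_\alpha}q(\alpha)\le p(\alpha)$ for all
$\alpha\in\dom(p)$. Finally, $\bbP=\bigcup_\la\bbP_\la$ and
$\bbP^X=\bigcup_\la\bbP^X_\la$.
\end{define}

Every $\bbR_\alpha$-name for a member of $\bbQ_\alpha$ is equivalent to a
quadruple as in (2), and we use this without comment. For inaccessible $\alpha$
we have $\bbP_\alpha\subseteq V_\alpha$ and
$\size{\bbP_{\alpha+1}}\le\alpha^{+4}$. The definition has no parameters, and is
absolute to $V_\gamma$ for inaccessible $\gamma$.

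Transitivity of the order on $\bbP_\la$ follows once the maps $\rho_\alpha$,
$\alpha<\la$, are known to preserve the order. So it is proved by induction
together with the next lemma. Note also that if $p$ and $q$ have disjoint
domains, then $p\cup q$ is their greatest lower bound.

\begin{lemma}\label{proj}
Suppose $X\cap\la\subseteq A(\la)$.
\begin{enumerate}
\item The map $p\mapsto p^X$ preserves the order of $\bbP_\la$, and $p\le p^X$.
\item If $p\in\bbP_\la$, $q\in\bbP_\la^X$ and $q\le p^X$, then there is $r\le p$
with $r^X=q$.
\item $\bbP^X_\la$ is a complete suborder of $\bbP$, and
$p\mapsto(p\rest\la)^X$ is a projection onto it.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha<\la$ we have $X\cap\alpha\subseteq A(\alpha)$ by Lemma \ref{A}, hence
$\rho_\alpha(p^X)=\rho_\alpha(p)$. This gives (1).

For (2), change $q$ at each $\alpha\in X\cap\dom(p)$ as follows. The last two
components name those of $p(\alpha)$ if the second component of $q(\alpha)$
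extends that of $p(\alpha)$, and name $\emptyset$ and $\star$ otherwise.
The result $r$ satisfies $r^X=q$, so $\rho_\alpha(r)=\rho_\alpha(q)$ for
$\alpha<\la$. It follows that $r\le p$.

If $p\in\bbP$ and $r\le p\rest\la$ is in $\bbP_\la$, then
$r\cup p\rest[\la,\infty)\le p$. So (3) follows from (1) and (2).
\end{proof}

The lemma applies to $X=\emptyset$, $X=I$ and $X=A(\la)$. In particular, $p$
forces a $\Delta_0$ statement about $\bbR_\alpha$-names if and only if
$\rho_\alpha(p)$ forces it in $\bbR_\alpha$. By Lemma \ref{A}, the posets
$\bbR_\la$ increase with $\la$ and their union is $\bbP^I$.

\begin{lemma}\label{reduce}
Let $X$ be $\emptyset$ or $I$. Let $\delta$ be an ordinal and
$\mu\ge\size{\bbP_\delta}$ an infinite cardinal such that there is no
inaccessible cardinal in $[\delta,\mu)$. Let $\seq{D_i\mid i<\mu}$ be a definable
sequence of dense open subclasses of $\bbP^X$. Then each $p\in\bbP^X$ has an
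extension $q\in\bbP^X$ such that, for every $i<\mu$, the set
$\{r\in\bbP^X_\delta\mid r\cup q\rest[\delta,\infty)\in D_i\}$ is dense in
$\bbP_\delta^X$.
\end{lemma}

\begin{proof}
Let $\bbT$ be the class of $t\in\bbP$ with $\dom(t)\cap\delta=\emptyset$ such
that $\Vdash_{\bbR_\alpha}t(\alpha)\in\bbQ_\alpha^*$ for all $\alpha\in\dom(t)$.
Write $t'\le^*t$ if $\dom(t')\supseteq\dom(t)$ and
$\Vdash_{\bbR_\alpha}t'(\alpha)\le t(\alpha)$ for all $\alpha\in\dom(t)$.
All these coordinates are $\ge\mu$, so a union of $\mu$ many such domains is again
a legal domain. By Lemma \ref{closed}, every $\le^*$-descending sequence in
$\bbT$ of length $\le\mu$ has a $\le^*$-lower bound in $\bbT$.

We first show that for $t\in\bbT$, $r\in\bbP^X_\delta$ and $i<\mu$, there are
$t'\le^*t$ in $\bbT$ and $r'\le r$ in $\bbP^X_\delta$ with
$r'\cup(t')^X\in D_i$. By Lemma \ref{proj} (2) there is $v\le r\cup t$ with
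$v^X\in D_i$. For $\alpha\in\dom(v)\setminus\delta$, let $t'(\alpha)$ name
a member of $\bbQ^*_\alpha$ below $v(\alpha)$ if $\rho_\alpha(v)$ is in the
generic filter. Otherwise let it name $t(\alpha)$, or the greatest element when
$\alpha\notin\dom(t)$. Then $t'\le^*t$. Put $w=(v\rest\delta)\cup t'$.
If $w\rest\alpha\le v\rest\alpha$, then $\rho_\alpha(w)\le\rho_\alpha(v)$, so
$\rho_\alpha(w)$ forces $w(\alpha)\le v(\alpha)$. By induction $w\le v$.
Hence $w^X\in D_i$, and $r'=(v\rest\delta)^X$ works.

Now start with a member of $\bbT$ that is $\le^*p\rest[\delta,\infty)$, and treat
all pairs $\seq{r,i}$ along a $\le^*$-descending sequence of length $\mu$.
The reflection theorem allows us to make the choices inside a set.
If $t$ is a lower bound, then $q=(p\rest\delta)\cup t^X$ is as required.
\end{proof}

Let $G$ be $(V,\bbP)$-generic. We write $G_\la=G\cap\bbP_\la$ and
$G^I_\la=G\cap\bbP^I_\la$, and put
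\[
M=V[G\cap\bbP^I]=\bigcup_\la V[G\cap\bbR_\la].
\]

\begin{lemma}\label{basic}
\
\begin{enumerate}
\item For $\delta$ and $\mu$ as in Lemma \ref{reduce}, every $\mu$-sequence of
ordinals in $V[G]$ lies in $V[G_\delta]$, and every one in $M$ lies in
$V[G^I_\delta]$. If $\alpha$ is inaccessible, this applies to
$\delta=\mu=\alpha$, and to $\delta=\alpha+1$, $\mu=\alpha^{+4}$.
\item $V[G]$ and $M$ are models of $\ZFC$.
\item $V$ and $V[G]$ have the same inaccessible cardinals, and
$V[G]_\alpha=V[G_\alpha]_\alpha$ for each of them.
\item If $\alpha$ is inaccessible, then $\alpha^+$, $\alpha^{++}$ and
$\alpha^{+3}$ are preserved, and $2^{\alpha^+}=\alpha^{++}$ holds in $V[G]$ if
and only if $G$ chooses the atom $\mathbf o$ at $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{reduce} to the classes of conditions deciding the
values of a name.

Lemma \ref{reduce} also shows that $\bbP$ and $\bbP^I$ are pretame. So they
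satisfy the forcing theorem and preserve the axioms of $\ZFC$ other than the
power set axiom (see Chapter 2 of Friedman \cite{Friedman}). The power set axiom
follows from (1). This proves (2).

(3) Let $\alpha$ be inaccessible in $V$. If it is not a limit of inaccessible
cardinals, then $\size{\bbP_\alpha}<\alpha$ and we apply (1) at $\alpha$.
Otherwise we apply (1) at the inaccessible cardinals below $\alpha$. In both
cases $\alpha$ remains a regular strong limit cardinal. The equation now follows
from (1).

(4) Let $N=V[G\cap\bbR_\alpha]$. Then $V[G_\alpha]=N[K]$ for a generic filter $K$
on a poset of size $\le\alpha$. Since $\bbP_{\alpha+1}$ embeds densely into
$\bbP_\alpha*\dot\bbQ_\alpha$ and $\bbQ_\alpha\in N$, the product lemma gives
$V[G_{\alpha+1}]=N[g][K]$ with $g$ generic for $\bbQ_\alpha$. In $N$,
$\bbQ_\alpha$ is the product of $\bbL_\alpha$ and a poset of size $\alpha^+$.
It is $\alpha^{++}$-c.c., and adds no $\alpha$-sequences by Lemma \ref{closed}.
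So $N[g]$ has the same cardinals as $N$. There $2^{\alpha^+}$ is $\alpha^{++}$ if
$g$ chooses $\mathbf o$, and is $\alpha^{+3}$ otherwise. Neither $K$ nor, by (1),
the rest of $G$ changes this value or the three cardinals.
\end{proof}

\section{The proof}

We now prove Theorem \ref{main}. The required model will lie between $M$ and
$V[G]$.

\begin{claim}\label{ext}
$\ka$ is extendible in $V[G]$.
\end{claim}

\begin{proof}[Proof of the claim]
Work in $V$, and let $\theta>\ka$ be inaccessible. By Lemma \ref{A} choose an
inaccessible $\theta^*>\theta$ with $A(\theta^*)\cap\theta=I$. Let
$j:V_{\theta^*+1}\to V_{j(\theta^*)+1}$ be elementary with critical point $\ka$
and $j(\ka)>\theta^*$. Then $j(\bbP_\theta)=\bbP_{j(\theta)}$, and
$j(p)\rest j(\ka)=p\rest\ka$ for $p\in\bbP_\theta$. For $\beta\ge j(\ka)$ we have
$A(\beta)\cap\theta=I$, so $\bbP^I_\theta$ is a complete suborder of $\bbR_\beta$.

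We define a condition $q$ with domain
\[
E=\bigcup\{\dom(j(p))\setminus\ka\mid p\in\bbP_\theta\}.
\]
This is a legal domain, being a union of $\theta$ many legal domains disjoint
from $j(\ka)$. For $\beta\in E$ and a $(V,\bbR_\beta)$-generic $F$, consider in
$V[F]$ the set
\[
Y_\beta=\{j(r)(\beta)^F\mid r\in F\cap\bbP^I_\theta,\ \beta\in\dom(j(r))\}
\subseteq\bbQ_\beta .
\]
Let $q(\beta)$ name a lower bound of $Y_\beta$ if there is one, and the greatest
element otherwise. We show that
\begin{equation}\tag{$\dagger$}
p\cup q\le j(p)\quad\text{for all }p\in\bbP_\theta .
\end{equation}

We prove $(p\cup q)\rest\beta\le j(p)\rest\beta$ by induction on
$\beta\ge j(\ka)$, for all $p$ simultaneously. The first step and the limit steps
are immediate. Assume it at $\beta$, let $\beta\in\dom(j(p))$, and let $F$ be
$(V,\bbR_\beta)$-generic and contain
$\rho_\beta(p\cup q)=p^I\cup\rho_\beta(q)$. We need
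$q(\beta)^F\le j(p)(\beta)^F$.

If $r\in F\cap\bbP^I_\theta$, then
$\rho_\beta(r\cup q)=r\cup\rho_\beta(q)\in F$, so $\rho_\beta(j(r))\in F$ by the
induction hypothesis. Consequently, if $r'\le r$ are in $F\cap\bbP^I_\theta$ and
$\beta\in\dom(j(r))$, then $j(r')(\beta)^F\le j(r)(\beta)^F$. Thus $Y_\beta$ is
directed. Densely many $r\in\bbP^I_\theta$ satisfy
$\Vdash_{\bbR_\alpha}r(\alpha)\in\bbQ^*_\alpha$ for all
$\alpha\in\dom(r)\setminus\ka$. By elementarity, every member of $Y_\beta$
therefore has an extension in $Y_\beta\cap\bbQ_\beta^*$. Since
$\size{Y_\beta}\le\theta<\beta$, Lemma \ref{closed} shows that $Y_\beta$ has a
lower bound. Finally $\beta\notin j(I)$, so
$j(p)(\beta)^F=j(p^I)(\beta)^F\in Y_\beta$. This proves $(\dagger)$.

Any condition lies in $\bbP_\theta$ for all large $\theta$, and is then compatible
with $q$. By genericity, there are arbitrarily large $\theta$ for which some $j$
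and $q$ as above satisfy $q\in G$. For these, $(\dagger)$ gives
$j[G_\theta]\subseteq G_{j(\theta)}$. So in $V[G]$ we can lift $j$ to an
elementary embedding
\[
j:V_{\theta^*}[G_\theta]\to V_{j(\theta^*)}[G_{j(\theta)}],\qquad
j(\tau^G)=j(\tau)^G .
\]
By Lemma \ref{basic} (3), it restricts to an elementary embedding of
$V[G]_\theta$ into $V[G]_{j(\theta)}$.
\end{proof}

Let $\bbK=\{p\in\bbP_\ka\mid p^I\in G\}$, ordered as in $\bbP$. This is the
quotient of $\bbP_\ka$ by $G^I_\ka$. It belongs to $M$ and has size $\ka$.

\begin{claim}\label{mantle}
$G_\ka$ is $(M,\bbK)$-generic, $V[G]=M[G_\ka]$, and $M$ is the mantle of $V[G]$.
\end{claim}

\begin{proof}[Proof of the claim]
$G_\ka$ is $\bbK$-generic over $V[G^I_\ka]$, and by Lemma \ref{basic} (1) this
model contains all subsets of $\bbK$ that are in $M$. Since $I\subseteq\ka$, any
common extension of $p\rest\ka$ and $p^I$ extends $p$. So $p\in G$ if and only if
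$p\rest\ka\in G_\ka$ and $p^I\in G$. Hence $V[G]=M[G_\ka]$.

It remains to show that each set of ordinals $x\in M$ belongs to every ground of
$V[G]$. Let $x\subseteq\gamma$, and let $\dot x$ be an $\bbR_\la$-name for $x$.
Given $p\in\bbP$, take any $\eta$ above $\gamma$, $\la$ and $\sup(\dom(p))$, and
let $\seq{\beta_\xi\mid\xi<\gamma}$ list the first $\gamma$ inaccessible cardinals
above $\eta$. As $\dot x$ is an $\bbR_{\beta_\xi}$-name for each $\xi$, we can
extend $p$ to a condition which at $\beta_\xi$ chooses $\mathbf o$ if
$\xi\in\dot x$, and chooses the other part of $\bbL_{\beta_\xi}$ if
$\xi\notin\dot x$. By genericity and Lemma \ref{basic}, there are arbitrarily
large $\eta$ such that in $V[G]$,
\[
x=\{\xi<\gamma\mid 2^{\beta_\xi^+}=\beta_\xi^{++}\}.
\]
A ground agrees with $V[G]$ about inaccessibility and the continuum function
above the size of its poset. So it contains $x$.
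\end{proof}

\begin{claim}\label{inM}
In $M$, $\ka$ is supercompact and no smaller cardinal is strongly compact.
\end{claim}

\begin{proof}[Proof of the claim]
Given $\la\ge\ka$, take $\theta>\la$ and a lifted embedding $j$ as in
Claim \ref{ext}. Let
\[
U=\{Y\in M\mid Y\subseteq(\p_\ka\la)^M,\ j[\la]\in j(Y)\}.
\]
By Lemma \ref{basic}, $M_\theta=V[G^I_\theta]_\theta$. Since $j[\la]$ belongs to
$V$ and has size $<j(\ka)$, it is a member of $j((\p_\ka\la)^M)$. So $U$ is a
normal fine measure with respect to $M$. Each subset of $(\p_\ka\la)^M$ in $M$
is $\tau^G$ for a $\bbP^I_\theta$-name $\tau\in V_{\theta^*}$. As
$I\subseteq j(I)$, $j(\tau)$ is a $\bbP^I_{j(\theta)}$-name. Thus $U$ can be
computed from the original embedding, which is in $V$, and from
$G^I_{j(\theta)}$. Hence $U\in M$.

Now let $\alpha\in I$. By Lemma \ref{A}, $\bbP^I_\alpha=\bbR_\alpha$. So
$V[G^I_{\alpha+1}]$ is the extension of $V[G\cap\bbR_\alpha]$ by the poset of pairs
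$\seq{u,s}$. Let $S\subseteq\alpha^+$ be the set whose characteristic function is
the union of the generic functions $s$. It consists of ordinals of cofinality
$\om$, and by the definition of $\bbQ_\alpha$ it does not reflect.

To see that $S$ is stationary in $V[G^I_{\alpha+1}]$, take a pair $\seq{u_0,s_0}$
and a name $\dot D$ for a club in $\alpha^+$. Choose descending $\seq{u_n,s_n}$
and ordinals $\eta_n$ such that $\dom(s_n)<\eta_n<\dom(s_{n+1})$ and
$\seq{u_{n+1},s_{n+1}}$ forces $\eta_n\in\dot D$. Extend $\bigcup_ns_n$ by giving
$\sup_n\eta_n$ the value $1$, and pair it with a lower bound of the $u_n$. This
condition forces that $S$ meets $\dot D$. By Lemma \ref{basic} (1), $S$ remains
stationary in $M$. Since $I$ is unbounded in $\ka$, Fact \ref{LC} (5) finishes
the proof.
\end{proof}

We turn to the tree. Let $\seq{\alpha_\xi\mid\xi<\ka}$ be the increasing
enumeration of $I$. By Lemma \ref{A} (2), $\xi<\alpha_\xi$. For $p\in\bbK$ with
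$\alpha_\xi\in\dom(p)$, let $c^p_\xi$ and $a^p_\xi$ be the values of the last two
components of $p(\alpha_\xi)$ under $G\cap\bbR_{\alpha_\xi}$. These values are
computed in $M$. Let $C_\xi$ be the union of the $c^p_\xi$ for $p\in G_\ka$, and
let $a_\xi$ be the unique finite set occurring as $a^p_\xi$ for some $p\in G_\ka$.

\begin{claim}\label{generate}
$G_\ka$ can be computed over $M$ from $\seq{C_\xi,a_\xi\mid\xi<\ka}$.
\end{claim}

\begin{proof}[Proof of the claim]
Call $p\in\bbK$ \emph{correct} if, whenever $\alpha_\xi\in\dom(p)$, the set
$c^p_\xi$ is an initial segment of $C_\xi$ and $a^p_\xi\in\{\star,a_\xi\}$.
Every member of $G_\ka$ is correct, and we show the converse.

If $p$ and $r$ are correct, their values at any common coordinate $\alpha$ are
compatible in $\bbQ_\alpha$. Indeed, $p^I,r^I\in G$ takes care of the case
$\alpha\notin I$, and of the first two components when $\alpha\in I$.
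Correctness takes care of the last two.

Let $p$ be correct, and let $r_0\in G_\ka$ force this in $\bbP_\ka$ over $V$. Take
any $r\le r_0$ in $\bbP_\ka$ with $\dom(r)\supseteq\dom(p)$. Define $r'\le r$ by
letting $r'(\alpha)$, for $\alpha\in\dom(p)$, name a common extension of
$r(\alpha)$ and $p(\alpha)$ if there is one. In all other cases let it name
$r(\alpha)$. Then $r'$ forces that $p$ and $r$ are correct, so it forces
$r'(\alpha)\le p(\alpha)$ for $\alpha\in\dom(p)$. This is a statement about
$\bbR_\alpha$-names, so $\rho_\alpha(r')$ forces it. Thus $r'\le p$. The extensions
of $p$ are therefore dense below $r_0$, and $p\in G_\ka$.
\end{proof}

Writing $\sd$ for symmetric difference, put
\[
B=\{\xi<\ka\mid\xi\in a_\xi\},\qquad e_\xi=a_\xi\sd(B\cap(\xi+1)).
\]
Let $x$ be the sequence $\seq{C_\xi,e_\xi\mid\xi<\ka}$, coded as a subset of
$2\times\ka\times\ka$, and let
\[
W=M[x].
\]
Since $a_\xi=e_\xi\sd(B\cap(\xi+1))$, Claims \ref{mantle} and \ref{generate} give
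$V[G]=W[B]$.

Let $b:\ka\to2$ be the characteristic function of $B$. For finite
$z\subseteq\ka$, let $b_z$ be that of $B\sd z$. Define
\[
T=\{b_z\rest\xi\mid\xi<\ka,\ z\subseteq\ka\text{ is finite}\}.
\]
The $\xi$-th level of $T$ consists of the characteristic functions of the subsets
of $\xi$ that differ finitely from $e_\xi\cap\xi$. Hence $T\in W$. Its levels have
size $<\ka$, and each node splits and has extensions on all higher levels.

\begin{claim}\label{generic}
For every finite $z\subseteq\ka$, the branch $b_z$ is $(W,T)$-generic.
\end{claim}

\begin{proof}[Proof of the claim]
Changing the values on $z$ is an automorphism of $T$ in $W$, so it suffices to
treat $b$.

For finite $z\subseteq\ka$ and $p\in\bbP_\ka$, define $\pi_z(p)$ as follows. At each
$\alpha_\xi\in\dom(p)$ with $z\cap(\xi+1)\ne\emptyset$, replace the last component
$\dot a$ by a name for $\dot a\sd(z\cap(\xi+1))$, where the value $\star$ is left
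as it is. We have $I\cap\alpha\subseteq A(\alpha)$, so
$\rho_\alpha(\pi_z(p))=\rho_\alpha(p)$ for all $\alpha$. Hence $\pi_z$ preserves the
order. Moreover $\pi_z(\pi_z(p))$ is equivalent to $p$, and $\pi_z(p)^I=p^I$.
So, up to equivalence of conditions, $\pi_z$ is an automorphism of $\bbK$ in $M$.

The filter $H_z=\{p\in\bbK\mid\pi_z(p)\in G_\ka\}$ is therefore $(M,\bbK)$-generic.
If we use it in place of $G_\ka$, then $C_\xi$ is unchanged, $a_\xi$ becomes
$a_\xi\sd(z\cap(\xi+1))$, and $B$ becomes $B\sd z$. So $e_\xi$ is unchanged, and
so is $x$.

Let $D\in W$ be dense in $T$. By Fact \ref{intermediate} (2), $D$ has a
$\bbK$-name $\dot D\in M$ whose value depends only on $x$. In particular
$\dot D^{H_z}=D$ for all $z$. Suppose that some $p\in G_\ka$ forces that no
initial segment of $\dot b$ is in $\dot D$. Choose $\xi$ with
$\dom(p)\subseteq\alpha_\xi$, and $t\in D$ extending $b\rest\xi$. Then $t$ is an
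initial segment of $b_z$ for some finite $z$ disjoint from $\xi$. For this $z$ we
have $\pi_z(p)=p$, so $p\in H_z$. But $t\in\dot D^{H_z}$ is an initial segment of
$\dot b^{H_z}=b_z$, a contradiction.
\end{proof}

\begin{claim}\label{inW}
In $W$, $T$ is a $\ka$-Suslin tree which forces that $\ka$ is extendible, and no
cardinal $\le\ka$ is strongly compact.
\end{claim}

\begin{proof}[Proof of the claim]
Let $J\in W$ be a maximal antichain of $T$. By Claim \ref{generic}, each $b_z$ has
an initial segment in $J$. Since $\ka$ is regular in $V[G]$, there is a limit
ordinal $\gamma<\ka$ such that this segment has length $<\gamma$ for every finite
$z\subseteq\gamma$. Every node on level $\gamma$ is $b_z\rest\gamma$ for such a $z$.
So $J$ lies below level $\gamma$ and has size $<\ka$. As $T$ splits, it has no
cofinal branch in $W$ either. Thus $T$ is $\ka$-Suslin in $W$.

Each node of $T$ lies on a generic branch $b_z$, and $W[b_z]=V[G]$. By
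Claim \ref{ext}, no node forces that $\ka$ is not extendible. So $T$ forces that
it is extendible.

Suppose that $W$ has a countably complete uniform ultrafilter $U$ on $\ka$. Let
$y=\{\eta<\ka\mid\{\xi\mid\eta\in e_\xi\}\in U\}$, and fix $\zeta<\ka$. The set
$(e_\xi\sd e_\zeta)\cap\zeta$ is finite for all $\xi\ge\zeta$, so it has the same
size $n$ for $U$-almost all $\xi$. Then $(y\sd e_\zeta)\cap\zeta$ has at most $n$
elements. Hence the characteristic function of $y$ is a cofinal branch of $T$ in
$W$, which is impossible. Now apply Fact \ref{LC} (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi$ say that there is no transitive set model of $\ZFC$ with an extendible
cardinal. If $\ka$ is extendible and $\Phi$ holds, then by Fact \ref{LC} (3) there
is no supercompact cardinal above $\ka$. By Shoenfield absoluteness, $\Phi$
persists to outer models with the same ordinals.

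Start with a model having an extendible cardinal $\ka$. We may assume that it
satisfies $\Phi$, by passing if necessary to a transitive set model of least
height. Force $\GCH$ by Fact \ref{GCH}. The resulting model satisfies $(*)$, so we
can form $M\subseteq W\subseteq V[G]$ as above.

In $V[G]$, $\ka$ is extendible and $\Phi$ holds, so no cardinal above $\ka$ is
supercompact. Since $V[G]$ is an extension of each of $M$ and $W$ by a poset of
size $\ka$, the L\'evy-Solovay theorem shows that the same is true in $M$ and $W$.
By Claim \ref{inW}, $W$ satisfies (1) and (2). $M$ is a ground of $W$, and every
ground of $W$ is a ground of $V[G]$. So $M$ is the mantle of $W$ by
Claim \ref{mantle}, and (3) follows from Claim \ref{inM} and Fact \ref{LC} (1).
\end{proof}

Since $W$ is not a $\ka$-ground of $V[G]$, Lemma \ref{small} shows that
$V[G]_\ka$ has no smallest ground. By the same lemma, this must happen whenever
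a $\ka$-Suslin tree makes $\ka$ extendible.

Our tree leaves $V_\ka$ unchanged but adds a subset of $\ka$. We do not know
whether the latter is necessary.

\begin{question}
Can a set forcing that adds no subset of $\ka$ turn a non-extendible cardinal
$\ka$ into an extendible one?
\end{question}

\end{document}
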